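\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\com}{\Delta_{\mathrm{com}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of error estimates on the Wasserstein space]{A short proof of error estimates for particle approximations of Hamilton-Jacobi-Bellman equations on the Wasserstein space}
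\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Hamilton-Jacobi-Bellman equation on $\cP_2(\R^d)$ with a purely common noise and a possibly non-convex Hamiltonian. Daudin, Jackson and Seeger proved that its $N$-particle approximations converge at the rate $N^{-1/3}$ for $d=1$ and, up to a logarithm when $d=2$, at the rate $N^{-1/(7d)}$ for $d\ge2$. We give a short proof of a stronger estimate: the rate is $N^{-1/(3d)}$ in every dimension, and $N^{-1/(2d)}$ for periodic data. The proof is a single finite-dimensional doubling of variables between the equations for $N$ and $NK$ particles. Its error term is controlled by exchanging particles between two blocks and comparing volumes of balls. No a priori Lipschitz bound, quantization estimate or infinite-dimensional maximum principle is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

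\section{Introduction}

Let $\cP_2=\cP_2(\R^d)$ be the space of probability measures on $\R^d$ with finite second moment. Given $T>0$, $\kappa\ge0$, a Hamiltonian $H:\R^d\times\R^d\times\cP_2\to\R$ and a terminal condition $G:\cP_2\to\R$, we study the Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{hjb.inf}\tag{$\mathrm{HJB}_\infty$}
\begin{cases}
\displaystyle-\partial_tU-\kappa\com U+\int_{\R^d}H\big(x,D_mU(t,m,x),m\big)\,m(dx)=0&\text{in }[0,T)\times\cP_2,\\[2mm]
U(T,m)=G(m).
\end{cases}
\end{equation}
Here $D_m$ is the Wasserstein derivative, and the common noise operator $\com$ is the Laplacian along translations of the measure:
\[
\com U(t,m)=\Delta_\xi\big[U\big(t,(\mathrm{Id}+\xi)_\#m\big)\big]_{\xi=0}.
\]
No convexity of $H$ is assumed. The $N$-particle version of the equation is
\begin{equation}\label{hjb.n}\tag{$\mathrm{HJB}_N$}
\begin{cases}
\displaystyle-\partial_tV^N-\kappa\sum_{i,j=1}^N\tr\big(D_{x^ix^j}V^N\big)+\frac1N\sum_{i=1}^NH\big(x^i,ND_{x^i}V^N,m^N_\bx\big)=0&\text{in }[0,T)\times(\R^d)^N,\\[2mm]
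V^N(T,\bx)=G(m^N_\bx),
\end{cases}
\end{equation}
where $m^N_\bx=\frac1N\sum_i\delta_{x^i}$.

Gangbo, Mayorga and \'Swi\k{e}ch \cite{GMS} proved that $V^N(t,\bx)-U(t,m^N_\bx)\to0$ on bounded sets. A rate was found by Daudin, Jackson and Seeger \cite[Theorem 1.3]{DJS}, whose main theorem states that
\begin{equation}\label{djs}
\big|V^N(t,\bx)-U(t,m_\bx^N)\big|\le C\Big(1+\frac1N\sum_{i=1}^N|x^i|^2\Big)\times
\begin{cases}
N^{-1/3}&d=1,\\
N^{-1/(2q)}\log(1+N)^{1/q}&d=2,\\
N^{-1/(qd)}&d\ge3,
\end{cases}
\end{equation}
with $q=7$ in general and $q=5$ if $\kappa=0$. Our purpose is to give a simpler proof of \eqref{djs}. It treats all $d$ and $\kappa$ together, and it gives a better exponent when $d\ge2$.

\subsection{Related literature}
The available methods depend on whether $H$ is convex in the momentum, and on whether the particles are also driven by independent (idiosyncratic) noises.

\medskip\noindent
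\textit{HJB equations on spaces of measures.} Without idiosyncratic noise, \eqref{hjb.inf} can be lifted to a Hilbert space of random variables, following P.-L. Lions. Well-posedness is obtained in this way in \cite{GT,GMS}. Non-convex equations with both kinds of noise are treated in \cite{DJSwp}.

\medskip\noindent
\textit{Qualitative convergence.} For convex $H$, the functions $V^N$ and $U$ are values of control problems, and convergence can be proved by probabilistic compactness arguments \cite{Lacker,DPT}. Proofs by viscosity methods are given in \cite{GMS,MS,DJSwp}. When $U$ is sufficiently regular, $V^N$ is exactly its restriction to empirical measures \cite{SW}.

\medskip\noindent
\textit{Quantitative convergence.} Algebraic rates for mean field control were obtained in \cite{CDJS,DDJ,CDJM}. On the torus, with uniformly convex $H$, the optimal exponent is known without idiosyncratic noise for $d\ge3$ \cite{CDJM}, and with a constant non-degenerate idiosyncratic noise in all dimensions \cite{Munoz}. These proofs use the control formulation. For \eqref{hjb.inf} with a general non-convex $H$, the only earlier proof of a rate that we know is that of \cite{DJS}.

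That proof begins with Lipschitz bounds which are uniform in $N$. For $d=1$ it then uses monotone couplings. For $d\ge2$ it extends $V^N$ to $\cP_2$, doubles variables in a Hilbert space, and returns to $N$ particles through a second optimization problem. The resulting errors are controlled by quantizing two random variables simultaneously.

\subsection{Our methods}\label{subsec.methods}
We compare $V^N$ with $V^{NK}$, with constants independent of $K$, and send $K\to\infty$ at the end. Write a configuration of $NK$ particles as $\bx=(x^{ik})$, with $N$ blocks of $K$ particles each, and let $\psi(\xi)=(\eps^2+|\xi|^2)^{1/2}$. The usual doubling of variables would penalize $V^{NK}(t,\bx)-V^N(t,\by)$ by the average of $\psi(x^{ik}-y^i)$. The larger equation is then tested with momenta $p^{ik}$, and the smaller one with their block averages $p^i=\frac1K\sum_kp^{ik}$. Since $H$ is nonlinear, one needs $p^{ik}$ to be close to $p^i$ on average. This is the obstacle identified in \cite[Section 1.2]{DJS}.

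Optimality of the assignment of particles to blocks does not remove it. For instance, let the $y^i$ lie on a horizontal line in the plane, and place half of block $i$ at distance $\eps$ above $y^i$ and half at distance $\eps$ below. The assignment is optimal, but the momenta in each block differ by a quantity of order one.

We therefore give each block a free centre $z^i$, and penalize instead by the average of
\[
\psi(x^{ik}-z^i)+\psi(z^i-y^i).
\]
Now two nearby blocks in the example can trade particles, so that one holds the upper points and the other the lower points, and the penalty decreases once a centre follows its block. At a maximum point no such move is profitable, because $V^{NK}$ is symmetric and neither solution depends on the centres. Taylor's formula turns this into the bound
\[
\frac1K\sum_{k=1}^K|p^{ik}-p^i|\le\frac C\eps\min_{j\ne i}|z^i-z^j|.
\]
Among $N$ points in a ball of radius $R$, the average distance to the nearest neighbour is at most $CRN^{-1/d}$. With a localization at $R\approx1/\eps$, the total error is of order $\eps+N^{-1/d}\eps^{-2}$, which leads to the choice $\eps=N^{-1/(3d)}$.

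Several of the ingredients are borrowed. The function $\psi$, multiplied by an exponential in time, is the standard penalty for Lipschitz estimates, and it serves that purpose in the appendix of \cite{DJS}. The cancellation of the common noise against a translation invariant penalty is also used there. Minimizing over a centre is an inf-convolution, in the spirit of \cite{LL}; a Lasry-Lions regularization of the Wasserstein distance is used to prove comparison in \cite{BL}. Testing optimality by exchanging points is familiar from cyclical monotonicity and, with recentring, from Hartigan's method in clustering \cite{Hartigan}. The volume bound for nearest neighbours is classical. To our knowledge, the use of these ideas to control the momenta, in Lemma \ref{lem.exchange}, is new.

\subsection{Assumptions and main results}
We write $\bd_1$ for the $1$-Wasserstein distance.

\begin{assumption}\label{assump}
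There are $C_H,C_G>0$ such that, for all $x,x',p,p'\in\R^d$ and $m,m'\in\cP_2$,
\begin{gather}
|H(x,p,m)|\le C_H(1+|p|^2),\notag\\
|H(x,p,m)-H(x',p',m')|\le C_H\big(1+|p|+|p'|\big)\big(|x-x'|+|p-p'|+\bd_1(m,m')\big),\label{Hlip}\\
|G(m)|\le C_G,\qquad|G(m)-G(m')|\le C_G\,\bd_1(m,m').\notag
\end{gather}
\end{assumption}

The assumption in \cite{DJS} is the same, with the smaller factor $1+|p|$ in \eqref{Hlip}, and so it implies ours.

\begin{thm}\label{thm.main}
Under Assumption \ref{assump}, there is a constant $C$, depending only on $d$, $T$, $\kappa$, $C_H$ and $C_G$, such that for every $N\in\N$ and $(t,\bx)\in[0,T]\times(\R^d)^N$,
\[
\big|V^N(t,\bx)-U(t,m^N_\bx)\big|\le C\Big(1+\frac1N\sum_{i=1}^N|x^i|\Big)N^{-\frac1{3d}}.
\]
\end{thm}

\begin{rmk}
Since $|x|\le1+|x|^2$ and $\log(1+N)\ge\log2$, Theorem \ref{thm.main} implies \eqref{djs} in every dimension, for both $q=7$ and $q=5$. We do not claim that the exponent is optimal. An example in \cite[Proposition 6.8]{CDJM} exhibits an error of order at least $N^{-1/d}$.
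\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec.prelim} recalls the two results that we quote, namely qualitative convergence and the Crandall-Ishii lemma, and proves the exchange and volume estimates. Theorem \ref{thm.main} is proved in Section \ref{sec.main}. Section \ref{sec.periodic} gives the rate $N^{-1/(2d)}$ for periodic data.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
The standard basis of $\R^d$ is $e_1,\dots,e_d$. For $\bx\in(\R^d)^n$ and $\xi\in\R^d$, we write $\bx+\xi=(x^1+\xi,\dots,x^n+\xi)$. Points of $(\R^d)^{NK}$ are indexed as $\bx=(x^{ik})$, with $1\le i\le N$ and $1\le k\le K$, and $(x^{i1},\dots,x^{iK})$ is called block $i$. A \emph{rearrangement} of $\bx$ is obtained by permuting its $NK$ entries in any way.

Given $\eps\in(0,1]$, set $\psi(\xi)=(\eps^2+|\xi|^2)^{1/2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Then
\begin{equation}\label{psi}
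|\xi|\le\psi(\xi),\qquad|D\psi|\le1,\qquad D^2\psi\le\eps^{-1}I,
\end{equation}
and $\langle\cdot\rangle$ satisfies the same bounds with $\eps=1$.

\subsection{Viscosity solutions}
Equation \eqref{hjb.n} is understood in the viscosity sense of \cite{CIL}. Under Assumption \ref{assump} it has a unique bounded continuous solution $V^N$; see \cite{CIL,GMS}. By uniqueness, $V^N(t,\cdot)$ is invariant under permutations of the particles.

As in \cite{GMS,DJS}, $U$ is the unique $L$-viscosity solution of \eqref{hjb.inf}. This means that $\hat U(t,X)=U(t,\cL(X))$, where $\cL(X)$ is the law of $X\in L^2([0,1];\R^d)$, is a viscosity solution of
\[
-\partial_t\hat U-\kappa\sum_{\ell=1}^d\nabla^2\hat U[e_\ell,e_\ell]+\E\big[H\big(X,\nabla\hat U,\cL(X)\big)\big]=0,\qquad\hat U(T,X)=G(\cL(X)).
\]
The only property of $U$ that we need is the following qualitative statement. It is also an input to the proof in \cite{DJS}, and we quote it in the form used there.

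\begin{thm}[{\cite[Theorem 1.2]{GMS}}]\label{thm.gms}
Under Assumption \ref{assump}, for each $R>0$,
\[
\lim_{n\to\infty}\ \sup\Big\{\big|V^n(t,\bx)-U(t,m^n_\bx)\big|\ :\ t\in[0,T],\ \frac1n\sum_{i=1}^n|x^i|^2\le R\Big\}=0.
\]
\end{thm}

Next we record what the finite-dimensional Crandall-Ishii lemma gives for two equations with different numbers of particles.

\begin{lem}\label{lem.ishii}
Let $\phi$ be a smooth function on $(0,T)\times(\R^d)^n\times(\R^d)^N$. At any maximum point $(t,\bx,\by)$ of $V^n(t,\bx)-V^N(t,\by)-\phi(t,\bx,\by)$ in this set,
\begin{multline}\label{ishii}
-\partial_t\phi-\kappa\,\Delta_\xi\big[\phi(t,\bx+\xi,\by+\xi)\big]_{\xi=0}\\
\le\frac1N\sum_{i=1}^NH\big(y^i,-ND_{y^i}\phi,m^N_\by\big)-\frac1n\sum_{j=1}^nH\big(x^j,nD_{x^j}\phi,m^n_\bx\big).
\end{multline}
\end{lem}

\begin{proof}
We apply \cite[Theorem 8.3]{CIL} with time reversed. Its one-sided bound on time derivatives holds because $V^n$ and $V^N$ solve parabolic equations with continuous nonlinearities. Let $Q=D^2_{(\bx,\by)}\phi(t,\bx,\by)$. For every $\delta>0$, the theorem provides $a,b\in\R$ and symmetric matrices $X,Y$ such that
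\begin{gather*}
(a,D_\bx\phi,X)\in\overline J^{2,+}V^n(t,\bx),\qquad(b,-D_\by\phi,Y)\in\overline J^{2,-}V^N(t,\by),\\
a-b=\partial_t\phi,\qquad\diag(X,-Y)\le Q+\delta Q^2,
\end{gather*}
where $\overline J^{2,\pm}$ are the closed parabolic semijets. Let $\mathbf e_\ell=(e_\ell,\dots,e_\ell)\in(\R^d)^{n+N}$. Subtracting the two viscosity inequalities shows that the right side of \eqref{ishii} is at least
\[
-(a-b)-\kappa\sum_{\ell=1}^d\diag(X,-Y)\mathbf e_\ell\cdot\mathbf e_\ell\ \ge\ -\partial_t\phi-\kappa\sum_{\ell=1}^d\big(Q\mathbf e_\ell\cdot\mathbf e_\ell+\delta|Q\mathbf e_\ell|^2\big).
\]
Letting $\delta\to0$ gives \eqref{ishii}.
\end{proof}

\subsection{Exchanging particles between blocks}
For $\bx\in(\R^d)^{NK}$ and $\by,\bz\in(\R^d)^N$, define
\begin{equation}\label{def.F}
F(\bx,\by,\bz)=\frac1N\sum_{i=1}^N\Big(\frac1K\sum_{k=1}^K\psi(x^{ik}-z^i)+\psi(z^i-y^i)\Big).
\end{equation}
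We call $(\bx,\by,\bz)$ \emph{stable} if $F(\bx,\by,\bz)\le F(\bx',\by,\bz')$ for every rearrangement $\bx'$ of $\bx$ and every $\bz'\in(\R^d)^N$. We also set
\begin{equation}\label{def.p}
p^{ik}=D\psi(x^{ik}-z^i),\qquad p^i=\frac1K\sum_{k=1}^Kp^{ik},\qquad\sigma^i=\frac1K\sum_{k=1}^K|p^{ik}-p^i|.
\end{equation}
By \eqref{psi}, $|p^{ik}|\le1$, $|p^i|\le1$ and $\sigma^i\le2$.

\begin{lem}\label{lem.exchange}
If $(\bx,\by,\bz)$ is stable, then $\eps\sigma^i\le24d\,|z^i-z^j|$ whenever $i\ne j$.
\end{lem}

\begin{proof}
Minimality of $F$ in $z^i$ gives
\begin{equation}\label{foc}
D\psi(z^i-y^i)=p^i.
\end{equation}
Fix $r>|z^i-z^j|$, a unit vector $e$, and a set $S\subset\{1,\dots,K\}$. Exchange $x^{ik}$ with $x^{jk}$ for each $k\in S$, and move $z^i$ to $z^j-re$. The displacement of $z^i$ is $h=z^j-z^i-re$. The arguments of $\psi$ in \eqref{def.F} that are affected change as follows:
\[
\begin{array}{llll}
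\text{before}&\text{after}&\text{increment}&\\[1mm]
x^{ik}-z^i&x^{ik}-z^i-h&-h&(k\notin S),\\
x^{ik}-z^i&x^{ik}-z^j&-h-re&(k\in S),\\
x^{jk}-z^j&x^{jk}-z^j+re&re&(k\in S),\\
z^i-y^i&z^i-y^i+h&h.&
\end{array}
\]
Each increment has length at most $2r$, and the total weight of these terms in $NF$ is $2+|S|/K\le3$. By stability and Taylor's formula with $D^2\psi\le\eps^{-1}I$,
\[
0\le\big(D\psi(z^i-y^i)-p^i\big)\cdot h-\frac rK\sum_{k\in S}(p^{ik}-p^{jk})\cdot e+\frac{6r^2}\eps.
\]
The first term vanishes by \eqref{foc}, so
\[
\frac1K\sum_{k\in S}(p^{ik}-p^{jk})\cdot e\le\frac{6r}\eps.
\]
Take for $S$ the set of $k$ with $(p^{ik}-p^{jk})\cdot e>0$, and add the inequalities obtained for $e=\pm e_1,\dots,\pm e_d$. This yields
\[
\frac1K\sum_{k=1}^K|p^{ik}-p^{jk}|\le\frac{12dr}\eps.
\]
Relabelling the particles of block $j$ preserves stability, so the same bound holds with $p^{j\pi(k)}$ in place of $p^{jk}$, for any permutation $\pi$ of $\{1,\dots,K\}$. Averaging over $\pi$ and using the triangle inequality, we get $\frac1K\sum_k|p^{ik}-p^j|\le12dr/\eps$. In particular $|p^i-p^j|\le12dr/\eps$, and hence $\sigma^i\le24dr/\eps$. Finally, let $r\downarrow|z^i-z^j|$.
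\end{proof}

\begin{lem}\label{lem.volume}
If $(\bx,\by,\bz)$ is stable and $R\ge1$, then
\[
\frac1N\sum_{i=1}^N\sigma^i\le\frac{96d\,RN^{-1/d}}\eps+\frac2N\#\{i:|z^i|>R\}.
\]
\end{lem}

\begin{proof}
Let $r_i=\eps\sigma^i/(48d)\le1$ and $I=\{i:|z^i|\le R\}$. Lemma \ref{lem.exchange} gives $r_i+r_j\le|z^i-z^j|$ for $i\ne j$. The open balls $B(z^i,r_i)$, $i\in I$, are therefore disjoint, and they lie in $B(0,2R)$. Comparing volumes and using Jensen's inequality,
\[
\frac1N\sum_{i\in I}r_i\le\Big(\frac1N\sum_{i\in I}r_i^d\Big)^{1/d}\le2RN^{-1/d}.
\]
For $i\notin I$ we use $\sigma^i\le2$.
\end{proof}

\section{Error estimates}\label{sec.main}

Fix $N,K\in\N$, and set
\begin{equation}\label{params}
\eps=N^{-\frac1{3d}},\qquad A=d(\kappa+130C_H),\qquad\lambda(t)=\max(1,C_G)\,e^{A(T-t)}.
\end{equation}
Our penalty is $F$ together with a localizing term:
\[
\Theta(\bx,\by,\bz)=F(\bx,\by,\bz)+\frac\eps N\sum_{i=1}^N\langle y^i\rangle.
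\]
Since $|\xi|\le\psi(\xi)$ and $\eps\le1$, the triangle inequality gives
\begin{equation}\label{theta}
\bd_1\big(m^{NK}_\bx,m^N_\by\big)\le\frac1{NK}\sum_{i,k}|x^{ik}-y^i|\le\Theta,\qquad\frac\eps N\sum_i|z^i|\le\Theta,\qquad\frac\eps{NK}\sum_{i,k}|x^{ik}|\le\Theta.
\end{equation}

\subsection{Doubling of variables}

\begin{prop}\label{prop.main}
For all $t\in[0,T]$, $\bx\in(\R^d)^{NK}$ and $\by,\bz\in(\R^d)^N$,
\[
\big|V^{NK}(t,\bx)-V^N(t,\by)\big|\le\lambda(t)\Theta(\bx,\by,\bz)+\eps\lambda(t)^3.
\]
\end{prop}

\begin{proof}
The functions $-V^n$ solve the same equations with data $-H(x,-p,m)$ and $-G$, which satisfy Assumption \ref{assump} with the same constants. It is therefore enough to bound $V^{NK}-V^N$ from above. Suppose that this bound fails. By continuity it fails at a point with $t>0$, and so, for some $\gamma>0$, the function
\[
\Phi(t,\bx,\by,\bz)=V^{NK}(t,\bx)-V^N(t,\by)-\lambda(t)\Theta(\bx,\by,\bz)-\eps\lambda(t)^3-\frac\gamma t,\qquad0<t\le T,
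\]
has a positive supremum.

\medskip\noindent
\textit{Step 1: the maximum point.} The solutions are bounded and continuous, and $\Theta\to\infty$ as $|(\bx,\by,\bz)|\to\infty$. Hence the supremum is attained. From now on $(t,\bx,\by,\bz)$ is a maximum point, and $\lambda\ge1$, $\Theta$ and the quantities in \eqref{def.p} are evaluated there. We have $t<T$, because \eqref{theta} gives $G(m^{NK}_\bx)-G(m^N_\by)\le C_G\Theta\le\lambda(T)\Theta$.

Rearranging $\bx$ and moving $\bz$ affects $\Phi$ only through the term $-\lambda F$, since $V^{NK}$ is symmetric. Thus $(\bx,\by,\bz)$ is stable, and we may apply Lemma \ref{lem.volume} with $R=\lambda/\eps$. By \eqref{theta} and Markov's inequality, the proportion of indices with $|z^i|>R$ is at most $\Theta/\lambda$. As $N^{-1/d}=\eps^3$, we obtain
\begin{equation}\label{sigma}
\frac1N\sum_{i=1}^N\sigma^i\le96d\,\lambda\eps+\frac{2\Theta}\lambda.
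\end{equation}

\medskip\noindent
\textit{Step 2: the viscosity inequalities.} Freeze the offsets $\ba=\bz-\by\in(\R^d)^N$, and define
\[
\phi(s,\bx',\by')=\lambda(s)\Theta(\bx',\by',\by'+\ba)+\eps\lambda(s)^3+\frac\gamma s.
\]
Then $(t,\bx,\by)$ is a maximum point of $V^{NK}-V^N-\phi$. At this point,
\begin{gather*}
-\partial_t\phi=A\lambda\Theta+3A\eps\lambda^3+\gamma t^{-2},\\
NKD_{x^{ik}}\phi=\lambda p^{ik},\qquad-ND_{y^i}\phi=q^i:=\lambda p^i-\lambda\eps\frac{y^i}{\langle y^i\rangle}.
\end{gather*}
A common translation of $\bx'$ and $\by'$ changes only the localizing term of $\phi$, so the Laplacian in \eqref{ishii} is at most $d\lambda\eps$. Lemma \ref{lem.ishii} now gives
\begin{equation}\label{visc}
A\lambda\Theta+3A\eps\lambda^3-\kappa d\lambda\eps<\frac1{NK}\sum_{i,k}\Big(H\big(y^i,q^i,m^N_\by\big)-H\big(x^{ik},\lambda p^{ik},m^{NK}_\bx\big)\Big).
\end{equation}

\medskip\noindent
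\textit{Step 3: the contradiction.} We have $1+|q^i|+|\lambda p^{ik}|\le4\lambda$ and $|q^i-\lambda p^{ik}|\le\lambda|p^{ik}-p^i|+\lambda\eps$. By \eqref{Hlip}, \eqref{theta} and \eqref{sigma}, the right side of \eqref{visc} is at most
\begin{equation}\label{final}
4C_H\lambda\Big(2\Theta+\frac\lambda N\sum_{i=1}^N\sigma^i+\lambda\eps\Big)\le16C_H\lambda\Theta+388dC_H\,\eps\lambda^3.
\end{equation}
Our choice of $A$ ensures that $A\ge16C_H$ and $3A\ge\kappa d+388dC_H$. This contradicts \eqref{visc}.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Given $\by\in(\R^d)^N$, define $\by^{[K]}\in(\R^d)^{NK}$ by repeating each $y^i$ exactly $K$ times in block $i$. The empirical measure of $\by^{[K]}$ is $m^N_\by$, and
\[
\Theta(\by^{[K]},\by,\by)=2\eps+\frac\eps N\sum_i\langle y^i\rangle\le\eps\Big(3+\frac1N\sum_i|y^i|\Big).
\]
Proposition \ref{prop.main} therefore gives, for every $K$,
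\[
\big|V^{NK}(t,\by^{[K]})-V^N(t,\by)\big|\le4\lambda(0)^3\Big(1+\frac1N\sum_i|y^i|\Big)N^{-\frac1{3d}}.
\]
As $K\to\infty$, Theorem \ref{thm.gms} shows that $V^{NK}(t,\by^{[K]})\to U(t,m^N_\by)$.
\end{proof}

\begin{rmk}\label{rmk.convention}
The $n$-particle equation is also written with the measure $\tilde m^j=\frac1{n-1}\sum_{l\ne j}\delta_{x^l}$ in the $j$-th Hamiltonian. The proof works equally well if Theorem \ref{thm.gms} is quoted for the solutions $\tilde V^n$ of that variant. Indeed, $\tilde V^{NK}$ is symmetric, and we can use it in place of $V^{NK}$ in Proposition \ref{prop.main}, leaving $V^N$ as it is. The only change is that $\tilde m^{ik}$ replaces $m^{NK}_\bx$ in \eqref{visc}. Since $\tilde m^{ik}-m^{NK}_\bx=(m^{NK}_\bx-\delta_{x^{ik}})/(NK-1)$, the last bound in \eqref{theta} gives
\[
\frac1{NK}\sum_{i,k}\bd_1\big(\tilde m^{ik},m^{NK}_\bx\big)\le\frac2{NK-1}\cdot\frac1{NK}\sum_{i,k}|x^{ik}|\le2\Theta\qquad\text{once }NK\ge1+\eps^{-1}.
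\]
This adds $8C_H\lambda\Theta$ to \eqref{final}, which the same $A$ absorbs.
\end{rmk}

\section{An improved estimate for periodic data}\label{sec.periodic}

For periodic data the radius $R$ in Lemma \ref{lem.volume} can be kept bounded. This gives the rate $N^{-1/(2d)}$, which the heuristic in \cite[Section 1.2]{DJS} singles out as the best to be expected from the doubling argument considered there.

\begin{thm}\label{thm.periodic}
Let Assumption \ref{assump} hold, and suppose that $H(x,p,m)$ and $G(m)$ depend on $x$ and $m$ only through their images under the projection $\R^d\to\R^d/\Z^d$. Then there is a constant $C$, depending only on $d$, $T$, $\kappa$, $C_H$ and $C_G$, such that for every $N\in\N$ and $(t,\bx)\in[0,T]\times(\R^d)^N$,
\[
\big|V^N(t,\bx)-U(t,m^N_\bx)\big|\le CN^{-\frac1{2d}}.
\]
\end{thm}

\begin{proof}
By uniqueness, every $V^n$ is $\Z^d$-periodic in each particle. We repeat the proof of Proposition \ref{prop.main}, now with $\eps=N^{-1/(2d)}$ and $A=d^{3/2}(\kappa+130C_H)$ in \eqref{params}.

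Adding one integer vector to $y^i$, $z^i$ and all of block $i$ affects $\Phi$ only through $\langle y^i\rangle$. Hence $|y^i|\le\sqrt d/2$ for every $i$ at the maximum point. Take $R=\sqrt d\,\lambda$. If $|z^i|>R$, then $|z^i-y^i|>R/2$, so the proportion of such indices is at most $2\Theta/R\le2\Theta/\lambda$. Since $N^{-1/d}=\eps^2$, Lemma \ref{lem.volume} replaces \eqref{sigma} by
\[
\frac1N\sum_{i=1}^N\sigma^i\le96d^{3/2}\lambda\eps+\frac{4\Theta}\lambda.
\]
The right side of \eqref{final} becomes $24C_H\lambda\Theta+388d^{3/2}C_H\eps\lambda^3$, which again contradicts \eqref{visc}. Thus Proposition \ref{prop.main} holds with the new $\eps$ and $A$.

Given $\by\in(\R^d)^N$, translating each $y^i$ by an integer vector into $[-\frac12,\frac12]^d$ changes neither $V^N(t,\by)$ nor $V^{NK}(t,\by^{[K]})$. Arguing as in the proof of Theorem \ref{thm.main}, we find
\[
\big|V^{NK}(t,\by^{[K]})-V^N(t,\by)\big|\le4\lambda(0)^3\big(1+\sqrt d/2\big)N^{-\frac1{2d}},
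\]
and we conclude by letting $K\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} C. Bertucci and P.-L. Lions, \emph{An approximation of the squared Wasserstein distance and an application to Hamilton-Jacobi equations}, arXiv:2409.11793.

\bibitem{CDJS} P. Cardaliaguet, S. Daudin, J. Jackson and P. E. Souganidis, \emph{An algebraic convergence rate for the optimal control of McKean-Vlasov dynamics}, SIAM J. Control Optim. 61 (2023).

\bibitem{CDJM} A. Cecchin, S. Daudin, J. Jackson and M. Martini, \emph{Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise}, arXiv:2409.14053.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson, \emph{On the optimal rate for the convergence problem in mean field control}, J. Funct. Anal. 287 (2024).

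\bibitem{DJS} S. Daudin, J. Jackson and B. Seeger, \emph{Error estimates for finite-dimensional approximations of Hamilton-Jacobi-Bellman equations on the Wasserstein space}, arXiv:2510.02652.

\bibitem{DJSwp} S. Daudin, J. Jackson and B. Seeger, \emph{Well-posedness of Hamilton-Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise}, Comm. Partial Differential Equations 50 (2025).

\bibitem{DPT} M. F. Djete, D. Possama\"i and X. Tan, \emph{McKean-Vlasov optimal control: limit theory and equivalence between different formulations}, Math. Oper. Res. 47 (2022).

\bibitem{GMS} W. Gangbo, S. Mayorga and A. \'Swi\k{e}ch, \emph{Finite dimensional approximations of Hamilton-Jacobi-Bellman equations in spaces of probability measures}, SIAM J. Math. Anal. 53 (2021), 1320--1356.

\bibitem{GT} W. Gangbo and A. Tudorascu, \emph{On differentiability in the Wasserstein space and well-posedness for Hamilton-Jacobi equations}, J. Math. Pures Appl. 125 (2019), 119--174.

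\bibitem{Hartigan} J. A. Hartigan, \emph{Clustering Algorithms}, Wiley, New York, 1975.

\bibitem{Lacker} D. Lacker, \emph{Limit theory for controlled McKean-Vlasov dynamics}, SIAM J. Control Optim. 55 (2017), 1641--1672.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{MS} S. Mayorga and A. \'Swi\k{e}ch, \emph{Finite dimensional approximations of Hamilton-Jacobi-Bellman equations for stochastic particle systems with common noise}, SIAM J. Control Optim. 61 (2023).

\bibitem{Munoz} S. Munoz, \emph{The optimal rate of convergence in mean field control via recoupled shadow flows}, arXiv:2607.11062.

\bibitem{SW} A. \'Swi\k{e}ch and L. Wessels, \emph{Finite dimensional projections of HJB equations in the Wasserstein space}, arXiv:2408.07688.

\end{thebibliography}

\end{document}
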